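# Hydrodynamic fluctuations and the minimum shear viscosity of the unitary Fermi gas to all loop orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known fluctuation bound on the shear viscosity of the unitary Fermi gas is a one-loop result, evaluated where the loop is half as large as the tree term. We replace the loop expansion by variational inequalities for the Kubo formula. For compressible fluctuating hydrodynamics with a sharp cutoff far below the inverse mean free path, we prove that the minimum survives to all loop orders. It is at least 93% of the one-loop value, and strictly less than that value. The minimum is protected by the sound modes, whose fast oscillation suppresses their nonlinear damping. We also obtain the bound in the presence of heat conduction.

## I. Motivation

Thermally excited shear and sound waves carry momentum, and they live longer in a less viscous fluid. Kovtun, Moore and Romatschke [1] observed that this should put a floor under the shear viscosity. Chafin and Schäfer [2] and Romatschke and Young [3] worked out the case of the unitary Fermi gas. At one loop, the physical viscosity $\eta$ depends on the bare viscosity $\eta_{\rm cl}$ and the cutoff $p_{\max}$ through

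$$
\eta=\eta_{\rm cl}+\frac{17\,T\rho\,p_{\max}}{120\pi^2\eta_{\rm cl}},\qquad p_{\max}=k\,\frac{\rho}{\eta_{\rm cl}}\sqrt{\frac P\rho}. \tag{1}
$$

Here $k$ is the cutoff in units of the inverse mean free path, and the gradient expansion requires $k\ll1$. Minimizing over $\eta_{\rm cl}$ gives

$$
\frac\eta n\ \ge\ 1.005\,k^{1/3}\Big(\frac T{T_F}\Big)^{1/2}\Big(\frac P{nT}\Big)^{1/6}. \tag{2}
$$

Both papers argue that higher loops are suppressed at small $k$. However, at the minimum the loop term equals $\eta_{\rm cl}/2$ for every $k$. The rise of $\eta$ at smaller $\eta_{\rm cl}$, which is what makes this a minimum, occurs where the loop is larger still. Equation (1) therefore does not establish that a minimum exists.

Later work on this question in three dimensions has concentrated on the incompressible model of Ref. [4], which has no sound modes. Simulations find a minimum [5,6]. Harhoff et al. [6] report $\eta\approx0.25\sqrt{\rho T\Lambda}$ with their regulator $\Lambda$, while their renormalization-group approximation is monotonic in the bare viscosity. Kotitsas et al. [7] prove that an effective viscosity exists in this model and obtain its weak-coupling expansion. We know of no derivation of the viscosity minimum that avoids truncating the loop expansion or approximating its sum.

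We give such a derivation for the compressible theory with the cutoff (1). As $k\to0$, the minimum viscosity to all loop orders obeys

$$
0.935\ \le\ \frac{(\eta/n)_{\min}}{k^{1/3}\,(T/T_F)^{1/2}\,(P/nT)^{1/6}}\ <\ 1.005 . \tag{3}
$$

Two known tools enter. One is the variational principle for non-reversible diffusions [8], used for lattice gases in Refs. [9,10]. The other is averaging over fast acoustic waves [11], which also underlies hydro-kinetic theory [12]. Our contribution is to combine them so that the sound modes keep their full one-loop weight in a lower bound, even when the shear modes are strongly coupled. We also bound the shear-mode interaction in closed form.

Section II defines the theory and the variational inequalities. Section III bounds the viscosity at arbitrary coupling, Section IV derives Eq. (3), and Section V discusses its scope. Three appendices contain the supporting calculations. We set $\hbar=k_B=1$.

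## II. Loop Expansion versus Variational Bounds

We measure wave numbers in units of $p_{\max}$ and velocities in units of $(Tp_{\max}^3/\rho)^{1/2}$. The bare kinematic viscosity is then $\nu=\eta_{\rm cl}/\sqrt{\rho Tp_{\max}}$. With $c$ the speed of sound, the theory has two parameters,

$$
x=\frac{7}{60\pi^2\nu^2},\qquad \epsilon=\Big(\frac{Tp_{\max}^3}{\rho c^2}\Big)^{1/2}. \tag{4}
$$

The first is the loop parameter: Eq. (1) reads $\eta/\eta_{\rm cl}=1+17x/14$. The second is the Mach number of the thermal fluctuations. At unitarity $c^2=5P/3\rho$, and the cutoff (1) gives

$$
\epsilon=6\pi k\sqrt{x/7}. \tag{5}
$$

Small $k$ thus means small Mach number, but it places no restriction on $x$.

Let $\mathbf v$ be the momentum density divided by the mean mass density. Let $r$ and $s$ be the normalized pressure and entropy fluctuations. Keeping all terms of the fluctuating Navier–Stokes equations that do not vanish with $\epsilon$ gives (Appendix A)

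$$
\begin{aligned}
\partial_t\mathbf v&=-\epsilon^{-1}\nabla r-\nabla\!\cdot\!(\mathbf v\mathbf v)-\nabla Q+\nu\nabla^2\mathbf v+\tfrac{\nu}{3}\nabla(\nabla\!\cdot\!\mathbf v)+\text{noise},\\
\partial_t r&=-\epsilon^{-1}\nabla\!\cdot\!\mathbf v+N_r+D\sin\psi\,\nabla^2\theta+\text{noise},\\
\partial_t s&=N_s+D\cos\psi\,\nabla^2\theta+\text{noise}.
\end{aligned} \tag{6}
$$

Here $\theta=r\sin\psi+s\cos\psi$ is the temperature fluctuation, $\sin^2\psi=1-c_V/c_P$, and $D$ is the thermal diffusivity at constant volume. The noise is fixed by the fluctuation-dissipation theorem. The bare sound diffusivity is

$$
\Gamma=\tfrac43\nu+D\sin^2\psi .
$$

Equations (1)–(3) refer to $D=0$. Throughout, $C$ denotes constants that depend only on the equation of state and on the fixed ratio $D/\nu$.

The terms $Q,N_r,N_s$ are quadratic in the fields, with $Q$ even and $N_r,N_s$ odd in $\mathbf v$. Beyond this we use only two facts about them: their vertices are bounded below the cutoff, and the nonlinear terms together conserve $\int(\mathbf v^2+r^2+s^2)$. We work in a periodic box of volume $V$ and keep the modes $0<|\mathbf p|\le1$. **All bounds below refer to the system (6), with no expansion in $x$.**

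The equilibrium distribution is Gaussian, with unit variance for each mode. Write $\langle f,g\rangle$ for the equilibrium average of $fg$ divided by $V$. The generator of the dynamics is

$$
L=S+A,\qquad A=\epsilon^{-1}A_0+A_1 .
$$

Its three parts are as follows.

- $S$ describes damping and noise, and is symmetric and non-positive. It acts on Wick-ordered monomials one factor ("leg") at a time. The rates are $\nu p^2$ for a transverse leg, $\frac43\nu p^2$ for a longitudinal leg, and $Dp^2$ for a $\theta$ leg.
- $A_0$ describes sound propagation and is antisymmetric.
- $A_1$ contains the nonlinear terms and is antisymmetric.

Both $A_0$ and $A_1$ reverse the parity of a function under $\mathbf v\to-\mathbf v$.

With $J=\int d^3x\,v_xv_y$, the Kubo formula is

$$
\frac{\eta}{\eta_{\rm cl}}=1+\frac\sigma\nu,\qquad \sigma=\lim_{z\to0}\lim_{V\to\infty}\sigma_z,\qquad \sigma_z=\langle J,(z-L)^{-1}J\rangle . \tag{7}
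$$

The term 1 comes from the spatially uniform noise stress, which drives no mode. We need not assume that the limits exist: our lower bounds hold for the lower limits and our upper bounds for the upper limits.

Put $B=z-S$ and $\|f\|_\pm^2=\langle f,B^{\pm1}f\rangle$. For any polynomial $f$, and any polynomial $g$ with $\langle J,g\rangle=0$,

$$
\frac{\langle J,f\rangle^2}{\|f\|_+^2+\|Af\|_-^2}\ \le\ \sigma_z\ \le\ \|g\|_+^2+\|J+Ag\|_-^2 . \tag{8}
$$

To see this, let $\chi=(B-A)^{-1}J$. Antisymmetry of $A$ gives $\sigma_z=\|\chi\|_+^2$ and $\langle J,f\rangle=\langle\chi,(B+A)f\rangle$. It also gives $\|(B+A)f\|_-^2=\|f\|_+^2+\|Af\|_-^2$, so the Cauchy–Schwarz inequality yields the lower bound. Similarly $\sigma_z=\langle\chi,J+(B+A)g\rangle$, and Cauchy–Schwarz yields the upper bound.

Both sides of Eq. (8) are static Gaussian averages, whatever the coupling strength.

## III. Viscosity at Arbitrary Coupling

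We prove the following. For every $\delta\in(0,1)$ there is a constant $C_\delta$ such that, for all $x>0$ and all $\epsilon\le1/2$,

$$
\frac{\eta}{\eta_{\rm cl}}\ \ge\ 1+(1-\delta)\left[\frac{x}{1+x/2+R}+\frac{\lambda x}{1+R}\right], \tag{9}
$$

where

$$
\lambda=\frac{2\nu}{7\Gamma},\qquad R=C_\delta\,(1+x)\,\epsilon\ln\frac1\epsilon .
$$

Moreover,

$$
\frac{\eta}{\eta_{\rm cl}}\ \le\ 1+\frac{17}{14}\,x+C\epsilon^2(1+x). \tag{10}
$$

The first term in the bracket comes from shear modes and saturates at strong coupling. The second comes from sound modes, and as $\epsilon\to0$ it retains its one-loop value. For $D=0$ we have $\lambda=3/14$, so the two bounds agree to first order in $x$ as $\epsilon,\delta\to0$.

### A. Calculating the lower bound

Let $E=\mathbf e_x\mathbf e_y+\mathbf e_y\mathbf e_x$, so that $J=\frac12\sum_{\mathbf p}\mathbf v^*\!\cdot E\mathbf v$. Split $\mathbf v=\mathbf v_T+\hat{\mathbf p}\,v_L$. Fix a small $\mu>0$, and set $\varphi(p)=p^{-2}$ for $p>\mu$ and $\varphi=0$ otherwise. Our trial function starts from $f=\alpha f_T+\beta f_S$, with

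$$
f_T=\tfrac12\sum_{\mathbf p}\varphi\;\mathbf v_T^*\!\cdot E\mathbf v_T,\qquad
f_S=\tfrac12\sum_{\mathbf p}\varphi\;(\hat{\mathbf p}\cdot E\hat{\mathbf p})\big(|v_L|^2+|r|^2\big). \tag{11}
$$

Sound propagation conserves both, so $A_0f=0$.

Let $\mathcal P$ be the transverse projector. The angular averages of ${\rm tr}(\mathcal PE\mathcal PE)$ and $(\hat{\mathbf p}\cdot E\hat{\mathbf p})^2$ are $14/15$ and $4/15$. Hence, as $V\to\infty$,

$$
\begin{aligned}
\langle J,f_T\rangle&=(1-\mu)a_T, & \langle f_T,-Sf_T\rangle&=2\nu(1-\mu)a_T, & a_T&=\frac7{30\pi^2},\\
\langle J,f_S\rangle&=(1-\mu)a_S, & \langle f_S,-Sf_S\rangle&=2\Gamma(1-\mu)a_S, & a_S&=\frac1{15\pi^2}.
\end{aligned} \tag{12}
$$

There is no cross term between $f_T$ and $f_S$.

The polynomial $A_1f$ is cubic. It is automatically Wick ordered, since a contraction would leave a zero mode. We expand it in eigenmodes of $A_0$, namely shear and entropy modes of frequency zero and sound modes of frequency $\pm p$. This gives

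$$
A_1f=\alpha W_\mu+N, \tag{13}
$$

where $W_\mu$ has three transverse legs and every monomial of $N$ has at least one sound leg. Nothing else occurs, for two reasons. The force $\nabla Q$ has no transverse part, and $A_1f_S$ always retains one of the sound legs of $f_S$.

Appendix C shows that, for all sufficiently small $\mu$,

$$
\|W_\mu\|_-^2\le\frac{a_T^2}{2\nu}. \tag{14}
$$

The term $N$ is not small, but it oscillates rapidly. On each of its monomials $A_0$ acts as $i\Omega$, with $\Omega=\sum_j\tau_jp_j$ and $\tau_j\in\{0,\pm1\}$ not all zero. Let $N_<$ and $N_>$ be the parts with $|\Omega|\le\epsilon$ and $|\Omega|>\epsilon$. We cancel $N_>$ by adding to $f$ the cubic polynomial

$$
h=-\epsilon A_0^{-1}N_>,\qquad\text{so that}\qquad A(f+h)=\alpha W_\mu+N_<+A_1h . \tag{15}
$$

Appendix B shows that

$$
\|h\|_+^2+\|N_<\|_-^2+\|A_1h\|_-^2\le(\alpha^2+\beta^2)\,\mathcal E,\qquad \mathcal E=C_\mu\Big(\nu+\frac1\nu\Big)\epsilon\ln\frac1\epsilon . \tag{16}
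$$

The operator $B$ preserves both the degree of a Wick polynomial and its number of transverse legs. The three terms in $A(f+h)$ are therefore mutually orthogonal, and $h$ is orthogonal to $f$ and to $J$. Inserting $f+h$ in Eq. (8) gives

$$
\sigma\ge\frac{(1-\mu)^2(\alpha a_T+\beta a_S)^2}{\alpha^2\big(2\nu a_T+a_T^2/2\nu+\mathcal E\big)+\beta^2\big(2\Gamma a_S+\mathcal E\big)} .
$$

Maximizing over $\alpha$ and $\beta$,

$$
\sigma\ge(1-\mu)^2\left[\frac{a_T^2}{2\nu a_T+a_T^2/2\nu+\mathcal E}+\frac{a_S^2}{2\Gamma a_S+\mathcal E}\right].
$$

Now $x=a_T/2\nu^2$ and $a_S/a_T=2/7$. Dividing by $\nu$ and choosing $\mu$ small enough gives Eq. (9).

### B. Calculating the upper bound

Split $J=J_{TT}+J_{LL}+J_{TL}$ by polarization. The mixed term is removed by

$$
g=\epsilon\sum_{\mathbf p}(\mathbf v_T^*\!\cdot E\hat{\mathbf p})\,\frac{r}{ip},\qquad \epsilon^{-1}A_0g=-J_{TL}. \tag{17}
$$

This $g$ is odd in $\mathbf v$, so $\langle J,g\rangle=0$. It satisfies $\|g\|_+^2\le C\epsilon^2\nu$ as $z\to0$.

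Each monomial of $A_1g$ is cubic and has two velocity legs. It is therefore damped at a rate of at least $\nu(p_1^2+p_2^2+p_3^2)/3$. Its coefficient is at most $C\epsilon/p_1$, where $p_1$ is the leg on which $A_1$ did not act. Since $\int d^3p_1d^3p_2\,p_1^{-2}(p_1^2+p_2^2)^{-1}$ converges, $\|A_1g\|_-^2\le C\epsilon^2/\nu$.

Finally, as $z\to0$,

$$
\|J_{TT}+J_{LL}\|_-^2=\frac{a_T}{2\nu}+\frac{3a_S}{8\nu}=\frac{17}{14}\,\nu x .
$$

The cubic polynomial $A_1g$ is orthogonal to $J_{TT}+J_{LL}$, so Eq. (8) gives Eq. (10).

## IV. Minimum on the Viscosity

With the cutoff (1) we have $x=(\eta_1/\eta_{\rm cl})^3$, where $\eta_1^3=7kT\rho^2\sqrt{P/\rho}\,/60\pi^2$. Using $T_F=(3\pi^2n)^{2/3}/2m$,

$$
\frac{\eta_1}{n}=\Big(\frac{7k}{40\sqrt2}\Big)^{1/3}\Big(\frac T{T_F}\Big)^{1/2}\Big(\frac P{nT}\Big)^{1/6},\qquad \Big(\frac{7}{40\sqrt2}\Big)^{1/3}=0.49832 . \tag{18}
$$

At any fixed $x$, Eqs. (5) and (9) give

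$$
\liminf_{k\to0}\frac{\eta}{\eta_1}\ \ge\ F(x)\equiv x^{-1/3}\Big(1+\frac{2x}{2+x}+\lambda x\Big). \tag{19}
$$

The function $F$ diverges at both ends of its range. Its divergence at small bare viscosity is due entirely to sound.

The minimization can also be done before taking the limit. Define $\eta_{\min}$ as the infimum of $\eta$ over all bare viscosities with $x\le1/k$. This range exhausts $\eta_{\rm cl}>0$ as $k\to0$. Equivalently, it allows at most $\frac{10}{7}kP/nT$ hydrodynamic wave vectors per atom. There are two cases.

- For $x\le k^{-1/2}$ we have $R=O\big(k^{1/4}\ln(1/k)\big)$, so Eq. (19) holds uniformly.
- For $k^{-1/2}\le x\le k^{-1}$ we have $R=O\big(kx^{3/2}\ln(1/k)\big)$. The sound term alone then makes $\eta/\eta_1$ at least of order $k^{-1/6}/\ln(1/k)$, which diverges.

It follows that

$$
\liminf_{k\to0}\frac{\eta_{\min}}{\eta_1}\ge\min_xF(x).
$$

The stationary points of $F$ solve $(2\lambda x-1)(2+x)^2+2x(4-x)=0$. For $\lambda=3/14$ this becomes

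$$
3x^3-9x^2+40x-28=0 .
$$

The left side is increasing and vanishes at $x=0.807$, where $F=1.8774$. Multiplying by $0.49832$ gives the lower bound in Eq. (3).

### A. Are higher loops suppressed?

Equation (10), evaluated at $x=7/17$, shows that the true minimum cannot exceed the one-loop value as $k\to0$. We now show that it is strictly smaller.

Replace $g$ in Eq. (17) by $g+tW_\mu$, with $t$ a real number. This is allowed because $W_\mu$ is odd in $\mathbf v$. We have $A_0W_\mu=0$, and $A_1W_\mu$ has only velocity legs and bounded coefficients. The upper bound in Eq. (8) therefore changes by

$$
-2t\,\big\langle A_1B^{-1}(J_{TT}+J_{LL}),W_\mu\big\rangle+O(t^2)\ \longrightarrow\ -\frac t\nu\,\langle W_0,W_\mu\rangle+O(t^2)
$$

as $z\to0$, where $W_0$ is $W_\mu$ at $\mu=0$. Both coefficients are finite and independent of $\epsilon$. For small $\mu$ the overlap $\langle W_0,W_\mu\rangle$ is positive, since it tends to $\langle W_0,W_0\rangle$.

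A small $t>0$ thus lowers the bound by an amount that does not vanish with $k$. This completes the proof of Eq. (3). It also shows that higher loops are not suppressed by $k$, and that Eq. (2) is slightly violated in the theory (6).

### B. Heat conduction and fixed cutoff

Heat conduction enters Eq. (9) through $\lambda$, and $\min F>0$ for every $\lambda>0$. The ratio $\Gamma/\nu$ is expected to rise from $4/3$ at low temperature to $7/3$ at high temperature [2].

For $\Gamma=7\nu/3$ we have $\lambda=6/49$, and the stationarity condition is $12x^3-99x^2+244x-196=0$. Its only real root is $x=4.60$, where $F=1.778$. Hence, for any $\Gamma\le7\nu/3$ and $k\to0$,

$$
\frac\eta n\ \ge\ 0.88\,k^{1/3}\Big(\frac T{T_F}\Big)^{1/2}\Big(\frac P{nT}\Big)^{1/6}. \tag{20}
$$

Simulations hold the cutoff fixed instead of using Eq. (1). The prefactor in $F$ then becomes $x^{-1/2}$, and we minimize over $x\le1/\epsilon$. The argument above applies with the range split at $x=\epsilon^{-1/2}$. For $D=0$ the minimum is at the only real root $x=9.79$ of $3x^3-30x^2+12x-56$. As $\epsilon\to0$ this gives

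$$
0.165\ \le\ \frac{\eta_{\min}}{\sqrt{\rho Tp_{\max}}}\ <\ 0.240 . \tag{21}
$$

## V. Discussion and Conclusion

We have shown that the viscosity minimum of Refs. [1–3] is not an artifact of the one-loop approximation in the nonrelativistic theory (6). For a cutoff deep inside the hydrodynamic regime, the minimum exists to all loop orders, and Eq. (3) determines it to within 7%.

The two kinds of modes play different roles. Shear modes interact resonantly and become strongly coupled as the bare viscosity decreases. Sound modes interact resonantly only on a small part of phase space. They remain long lived and drive the viscosity back up.

The result has definite limits.

1. We dropped terms of order $\epsilon$ from the equations of motion and did not evaluate $C_\delta$. The coefficients in Eqs. (3), (20) and (21) are therefore asymptotic.
2. We make no claim about $x>1/k$ at fixed $k$, or about the inviscid limit at fixed cutoff and fixed Mach number.
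3. As in Refs. [2,3], the fluctuations are those of a classical normal fluid, and $k$ is an input.

If one extrapolates Eq. (3) to the cutoffs used in phenomenology, the value $\eta/n\gtrsim0.32$ at $T_c$ quoted in Ref. [3] drops only to about $0.30$. This suggests, without proving it, that higher loops do not explain the Monte Carlo value $\eta/n\lesssim0.2$ of Ref. [13].

## Appendix A: Finding the Equations at Small Mach Number

Let $\phi=(\mathbf v,r,s)$ be the normalized linear combinations of the fluctuations of the conserved densities. The relative fluctuations are of order $\epsilon\phi$. The Euler equations therefore take the form

$$
\partial_t\phi=\epsilon^{-1}L_0\phi+\mathcal N(\phi,\phi)+O(\epsilon),
$$

and the dissipative terms are linear up to $O(\epsilon)$.

Smooth ideal flow conserves mass, energy and entropy. It thus conserves the availability, which in units of $T$ is $\int[\frac12\phi^2+\epsilon F_3(\phi)+O(\epsilon^2)]$. The cubic term is even in $\mathbf v$, so it can be written as $F_3=rq_r+sq_s$ with $q_r,q_s$ quadratic and even in $\mathbf v$.

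Take $r+\epsilon q_r$ and $s+\epsilon q_s$ as new scalar fields. The availability is then quadratic up to $O(\epsilon^2)$. At order $\epsilon^0$, its conservation says that the new quadratic terms conserve $\int\phi^2$.

The field $\mathbf v$ is unchanged, and in its equation the substitution affects only the pressure. This gives Eq. (6), with off-diagonal stress $v_xv_y$. For example, a barotropic fluid has

$$
Q=\tfrac12\mathbf v^2+\gamma r^2,\qquad N_r=\mathbf v\!\cdot\!\nabla r+(\tfrac12-\gamma)\,r\,\nabla\!\cdot\!\mathbf v,\qquad \gamma=\tfrac16\big(1+2\rho P''/P'\big).
$$

Projection onto $0<|\mathbf p|\le1$ preserves the conservation of $\int\phi^2$. The projected flow also preserves phase-space volume, because a nonlinear term in $\dot\phi_{\mathbf p}$ containing $\phi_{\mathbf p}$ would require a zero mode. Hence $A_1$ is antisymmetric in the Gaussian measure.

## Appendix B: Removing the Oscillating Terms

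Write an $\ell$-leg Wick polynomial of zero total momentum as $V^{1-\ell/2}\sum Y(\mathbf p_1,\dots,\mathbf p_\ell):\!\phi_{\mathbf p_1}\cdots\phi_{\mathbf p_\ell}\!:$, with $Y$ symmetric. In infinite volume define

$$
\|Y\|_w^2=\int|Y|^2\sum_jp_j^{-2}.
$$

The integral runs over the $\ell-1$ independent momenta and includes a sum over field labels. It is unchanged by the rotation from $(v_L,r)$ to sound modes.

If $Y$ is odd in $\mathbf v$, every monomial has a velocity leg $j$ and is damped at a rate of at least $\nu p_j^2$. Also, every leg is damped at a rate of at most $C\nu$. So for $\ell\le4$ and $z\to0$,

$$
\|Y\|_-^2\le\frac C\nu\,\|Y\|_w^2\quad(Y\text{ odd}),\qquad \|Y\|_+^2\le C\nu\,\|Y\|_w^2 . \tag{B1}
$$

The polynomial $N$ is odd. The condition $|\Omega|\le\epsilon$ respects parity, so $N_<$ is odd, $h$ is even, and $A_1h$ is odd.

**Near-resonant phase space.** For $\omega\le1$, and any choice of the $\tau_j$ that are not all zero,

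$$
\int d^3p_1d^3p_2\ \mathbf 1_{|\Omega|\le\omega}\sum_jp_j^{-2}\ \le\ C\omega\Big(1+\ln\frac1\omega\Big). \tag{B2}
$$

By symmetry it suffices to treat $j=1$. The measure is $8\pi^2p_1p_2p_3\,dp_1dp_2dp_3$. At fixed $p_1$, the triangle inequality restricts $(p_2,p_3)$ to an area of at most $2p_1$.

If $\tau_2$ or $\tau_3$ is nonzero, the condition $|\Omega|\le\omega$ restricts this area to at most $2\omega$. If both vanish, it requires $p_1\le\omega$. In either case the integral is at most $16\pi^2\int_0^1dp_1\min(p_1,\omega)/p_1$, which proves Eq. (B2).

The coefficients of $N$ are bounded by $M=C\mu^{-2}(|\alpha|+|\beta|)$, and those of $h$ by $\epsilon M/|\Omega|$. Apply Eq. (B2) with $\omega=\epsilon$ to $N_<$, and on the shells $2^i\epsilon<|\Omega|\le2^{i+1}\epsilon$ to $h$. Summing the geometric series gives

$$
\|N_<\|_w^2+\|h\|_w^2\le CM^2\,\epsilon\ln\frac1\epsilon . \tag{B3}
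$$

**The term $A_1h$.** This has a quartic and a quadratic Wick component.

In the quartic component, one leg of $h$ splits in two at a bounded vertex. The additional momentum integral converges because $\int_{p\le1}d^3p\,p^{-2}$ is finite. This component is therefore bounded by $C\|h\|_w$.

The quadratic component comes from one contraction. Its coefficient $Y_2$ obeys

$$
|Y_2(\mathbf p_1)|^2\le C\Big(\int d^3p_2\,|h|\Big)^2\le C\int d^3p_2\,|h|^2 .
$$

Multiplying by $p_1^{-2}$ and integrating gives the same bound.

Thus $\|A_1h\|_w\le C\|h\|_w$. Together with Eqs. (B1) and (B3), this proves Eq. (16).

## Appendix C: The Three-Shear-Mode Integral

Take $\mathbf p_1+\mathbf p_2+\mathbf p_3=0$ and write $\mathbf v_j=\mathbf v_T(\mathbf p_j)$ and $\varphi_j=\varphi(p_j)$. From Eqs. (6) and (11),

$$
W_\mu=\frac{i}{6\sqrt V}\sum K,\qquad K=\sum_{\rm cyc}\varphi_1\,\mathbf v_1\!\cdot E\,\mathcal P_1\big[(\mathbf p_1\!\cdot\!\mathbf v_2)\mathbf v_3+(\mathbf p_1\!\cdot\!\mathbf v_3)\mathbf v_2\big].
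$$

Let $X_j=p_j^2$, and let $e_1,e_2,e_3$ be the elementary symmetric polynomials of the $X_j$. Three shear modes decay at the total rate $\nu e_1$. Since $d^3p_1d^3p_2=\pi^2dX_1dX_2dX_3$ after integration over orientations,

$$
\lim_{z\to0}\|W_\mu\|_-^2=\frac{I_\mu}\nu,\qquad I_\mu=\frac1{384\pi^4}\int dX_1dX_2dX_3\,\frac{|K|^2}{e_1}. \tag{C1}
$$

The integral runs over triangles with sides at most 1. The quantity $|K|^2$ is summed over polarizations and averaged over orientations.

Each term of $K$ is bounded by $C/p_j$ for some $j$, so $I_\mu\to I_0$ by dominated convergence. It therefore suffices to prove $I_0<a_T^2/2$, with $\varphi_j=1/X_j$.

Write $\mathbf p_1\times\mathbf p_2=\Delta\,\mathbf n$ with $\mathbf n$ a unit vector, so that $\Delta^2=e_2-e_1^2/4$. Put $\mathbf t_j=\mathbf n\times\hat{\mathbf p}_j$ and $\mathbf v_j=a_j\mathbf t_j+b_j\mathbf n$. Using $\mathbf p_1\cdot\mathbf t_2=-\Delta/p_2$ and $\mathbf p_1\cdot\mathbf t_3=\Delta/p_3$, the projected bracket in $K$ equals

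$$
\Delta\left[\frac{X_3-X_2}{p_1p_2p_3}\,a_2a_3\,\mathbf t_1+\Big(\frac{a_3b_2}{p_3}-\frac{a_2b_3}{p_2}\Big)\mathbf n\right].
$$

Up to cyclic permutations, the nonzero coefficients in $K$ are

$$
\begin{aligned}
a_1a_2a_3:&\quad \frac{\Delta}{p_1p_2p_3}\sum_{\rm cyc}\varphi_1(X_3-X_2)\;\mathbf t_1\!\cdot E\mathbf t_1,\\
b_1a_2a_3:&\quad \frac{\Delta}{p_2p_3}\,(E\mathbf n\times\mathbf n)\cdot\Big[\varphi_1\frac{X_3-X_2}{X_1}\,\mathbf p_1-\varphi_2\mathbf p_2+\varphi_3\mathbf p_3\Big],\\
a_1b_2b_3:&\quad \frac{\Delta}{p_1}\,(\varphi_2-\varphi_3)\;\mathbf n\cdot E\mathbf n .
\end{aligned}
$$

For a vector $\mathbf w$ in the plane of the triangle, and with $\theta_{ij}$ the angle between $\mathbf p_i$ and $\mathbf p_j$, the orientation averages are

$$
\overline{(\mathbf n\!\cdot\! E\mathbf n)^2}=\tfrac4{15},\qquad \overline{[(E\mathbf n\times\mathbf n)\!\cdot\!\mathbf w]^2}=\tfrac15\mathbf w^2,\qquad \overline{(\mathbf t_i\!\cdot\! E\mathbf t_i)(\mathbf t_j\!\cdot\! E\mathbf t_j)}=\tfrac4{15}-\tfrac25\sin^2\theta_{ij}.
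$$

Here $\sin^2\theta_{ij}=\Delta^2/X_iX_j$ for $i\ne j$. Define

$$
U=(X_1-X_2)(X_2-X_3)(X_3-X_1),\qquad \Sigma_m=\sum_{\rm cyc}X_1^m(X_1-X_2)(X_1-X_3).
$$

The three types of coefficient contribute to $e_3^3|K|^2/\Delta^2$ as follows. For the second type we resolve the square bracket along $\hat{\mathbf p}_1$ and $\mathbf t_1$.

$$
\begin{aligned}
aaa:&\quad \tfrac4{15}U^2+\tfrac45\Delta^2\Sigma_2,\\
baa:&\quad \tfrac15\sum_{\rm cyc}\Big\{\Delta^2X_1^2(X_2+X_3)^2+\tfrac14(X_3-X_2)^2\big[X_2X_3+(X_1-X_2)(X_1-X_3)\big]^2\Big\}\\
&\qquad=\tfrac25\Delta^2(e_2^2-e_1e_3)+\tfrac3{10}U^2+\tfrac1{10}e_3\Sigma_1,\\
abb:&\quad \tfrac4{15}e_3(e_1e_2-9e_3).
\end{aligned}
$$

We add these using the identities

$$
\begin{aligned}
\Sigma_1&=9e_3-4e_1\Delta^2,\\
\Sigma_2&=6e_1e_3-4\Delta^2(e_1^2-e_2),\\
U^2&=-4\Delta^2e_2^2+e_1e_3(18e_2-4e_1^2)-27e_3^2 .
\end{aligned}
$$

In terms of $u=\Delta^2e_1/e_3$ and $y=e_3/e_1^3$, the result is

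$$
|K|^2=\frac{e_1^2}{e_3}\,u\left[\frac7{60}(3-u)-y\Big(\frac{10}3u^2-\frac{217}{15}u+\frac{84}5\Big)+\frac43y^2u^3\right]. \tag{C2}
$$

The variable $u$ is the sum of the squared sines of the angles of the triangle, so $0\le u\le9/4$. Also $y\le1/27$. The quadratic in parentheses exceeds 1 for all $u$, whereas $\frac43yu^3\le\frac9{16}$. The last two terms in the bracket therefore have a negative sum. Since $u(3-u)\le9/4$,

$$
|K|^2\le\frac{21}{80}\,\frac{e_1^2}{e_3}.
$$

The remaining integral is elementary:

$$
\int dX_1dX_2dX_3\,\frac{e_1}{e_3}=12\int_0^1\!\!\int_0^1\frac{dp_1dp_2}{p_1p_2}\Big[\min(1,p_1+p_2)^2-(p_1-p_2)^2\Big]=2\pi^2+18 .
$$

In the double integral, the region $p_1+p_2<1$ gives 2 and the rest gives $\pi^2/6-1/2$. Hence

$$
\frac{I_0}{a_T^2}\le\frac{45\,(9+\pi^2)}{1792}<0.474<\frac12,
$$

which proves Eq. (14).

## References

[1] P. Kovtun, G. D. Moore and P. Romatschke, Phys. Rev. D **84**, 025006 (2011).

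[2] C. Chafin and T. Schäfer, Phys. Rev. A **87**, 023629 (2013).

[3] P. Romatschke and R. E. Young, arXiv:1209.1604.

[4] D. Forster, D. R. Nelson and M. J. Stephen, Phys. Rev. A **16**, 732 (1977).

[5] C. Chattopadhyay, J. Ott, T. Schäfer and V. V. Skokov, arXiv:2411.15994 and arXiv:2510.12557.

[6] M. Harhoff, C. Riedel, J. Roth and S. Schlichting, arXiv:2610.23442.

[7] S. Kotitsas, M. Romito, Z. Yang and X. Zhu, arXiv:2512.04567.

[8] A. Fannjiang and G. Papanicolaou, SIAM J. Appl. Math. **54**, 333 (1994).

[9] C. Landim, J. Quastel, M. Salmhofer and H.-T. Yau, arXiv:math/0201317.

[10] C. Landim, J. A. Ramírez and H.-T. Yau, arXiv:math/0505090.

[11] S. Schochet, J. Differential Equations **114**, 476 (1994).

[12] Y. Akamatsu, A. Mazeliauskas and D. Teaney, Phys. Rev. C **95**, 014909 (2017).

[13] G. Wlazłowski, P. Magierski and J. E. Drut, Phys. Rev. Lett. **109**, 020406 (2012).
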